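\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
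\newcommand{\Om}{\Omega}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A supermartingale approach to nonlinear L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denk, Kupper and Nendel showed that a family $(A_\la)_{\la\in\La}$ of L\'evy generators on an abelian group, subject to a density condition, gives rise to a L\'evy process under a sublinear expectation whose transition semigroup solves $\partial_t u=\sup_{\la\in\La}A_\la u$ in the viscosity sense. We give a short, self-contained proof of this theorem in its full generality. The expectation is defined directly, by duality with the pathwise supermartingales common to the given linear processes. One pasting argument then yields stationarity, independence and the semigroup law, and one explicit supersolution yields strong continuity and the generator. No discretization of time is involved.
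\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of L\'evy processes with a prescribed nonlinear generator. If $(X_t)_{t\ge0}$ is a classical L\'evy process with generator $A$, then $u(t,x)=\E(f(x+X_t))$ solves $\partial_tu=Au$ with $u(0)=f$. If the generator is only known to belong to a family $(A_\la)_{\la\in\La}$, one looks for a sublinear expectation $\cE$ and a process with stationary and independent increments under $\cE$ such that $u(t,x)=\cE(f(x+X_t))$ solves
\begin{equation}\label{eq:PDE}
 \partial_t u=\sup_{\la\in\La}A_\la u,\qquad u(0)=f.
\end{equation}
On $\R^d$, Hu and Peng \cite{HP} built such processes from the solutions of \eqref{eq:PDE}, and Neufeld and Nutz \cite{NN} built them from semimartingale laws with constrained characteristics; see also K\"uhn \cite{K}. The main theorem of Denk, Kupper and Nendel \cite[Theorem 2.5]{DKN} covers every abelian group with a complete, separable, invariant metric, and it assumes neither tightness nor uniqueness for \eqref{eq:PDE}. Our purpose is to prove that theorem in a simpler way.

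The proof in \cite[Section 5]{DKN} has three stages and twelve auxiliary statements. First, following Nisio \cite{Ni}, a semigroup is obtained by optimizing along partitions of the time axis. This calls for estimates uniform in the partition, continuity in the partition, and a monotone limit. Second, the generator is identified through Jensen's inequality for Bochner integrals and an integral inequality proved by induction over partitions, and the viscosity property is deduced. Third, the process is constructed separately, from feedback controls. Nendel and R\"ockner \cite{NR} extend the partition method to Feller semigroups and replace continuity in the partition by a separability argument. They obtain a process under additional conditions, from a nonlinear Kolmogorov theorem. Fuchs and Nendel \cite{FN} give a general form of the passage from a given semigroup and its generator to viscosity solutions.

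We begin with the process instead. Consider the bounded path functionals $(M_t)_{0\le t\le T}$ which are supermartingales for each of the given linear processes, started from any initial piece of path, and put
\[
 \cP:=\{\bP:\E_\bP(M_T)\le M_0\text{ for all such }M\},\qquad \cE:=\sup_{\bP\in\cP}\E_\bP .
\]
The set $\cP$ is stable under pasting, which gives one half of the tower property of $\cE$. This half says that conditional $\cE$-expectations are supermartingales of the kind just described. Hence the definition of $\cP$ applies to them, and this gives the other half. Stationarity, independence and the semigroup law are special cases of the tower property. The definition of $\cP$ also bounds $u$ by supersolutions of \eqref{eq:PDE}, and a quadratic polynomial in $t$ suffices to find the generator. Thus the first stage disappears, the identification of the generator reduces to one inequality, and there is no separately constructed process to be matched with a semigroup. Beyond elementary integration theory, we use only the classical theorems of Daniell--Stone and Kolmogorov, and these only for the linear processes. We also obtain a complete proof of the independence of increments, for which the feedback controls of \cite{DKN} are not sufficient (Example \ref{ex:feedback}).

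Several ideas are borrowed. The description of a value function as a least excessive majorant is the basic principle of Dubins and Savage \cite{DS}, and Bayraktar and S\^irbu \cite{BS} derive dynamic programming from stochastic sub- and supersolutions. Conditional sublinear expectations defined by concatenating paths, and the pasting of laws, are taken from Nutz and van Handel \cite{NvH}; the L\'evy property is read off from the tower property in \cite{NN}. In that approach one has to check that the set of laws is analytic and stable under conditioning, and neither is needed here. Replacing measurable selection by semicontinuity and a countable covering is the device of Bouchard and Touzi \cite{BT}. Sets of laws defined by supermartingale conditions appear in Kusuoka \cite{Ku}. Closest to our definition of $\cP$ is the work of Park, Criens and Park \cite{PCP}, who represent a sublinear semigroup on a domain in $\R^d$ by the laws under which its orbits are supermartingales. Their semigroup is given in advance and is continuous from above, whereas here the supermartingale condition serves to construct it.

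Section \ref{sec:main} contains the definitions and statements, and Section \ref{sec:ex} two examples which are not used later. The process is constructed in Section \ref{sec:process}, and the equation is derived in Section \ref{sec:pde}.

\section{Main results}\label{sec:main}

The setting is that of \cite{DKN}. Throughout, $G$ is an abelian group which is complete and separable for a translation invariant metric $d$. We write $C_b(G)$ for the bounded continuous real functions on $G$, and $\BUC(G)$ for the uniformly continuous ones among them, with the supremum norm. Inequalities and suprema of functions are meant pointwise, without exceptional sets.

A \emph{sublinear expectation} is a real functional which is monotone, subadditive and positively homogeneous and which maps each constant to itself. It is \emph{continuous from below} if it commutes with pointwise limits of increasing sequences within its domain. A \emph{sublinear expectation space} $(\Om,\cF,\cE)$ is a measurable space with a sublinear expectation $\cE$, continuous from below, on the space $\cL^\infty(\Om,\cF)$ of bounded measurable functions. By monotone convergence, every nonempty set $\cP$ of probability measures on $(\Om,\cF)$ defines such a space through
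\begin{equation}\label{eq:sup}
 \cE(Y)=\sup_{\bP\in\cP}\E_\bP(Y),\qquad Y\in\cL^\infty(\Om,\cF).
\end{equation}

\begin{definition}\label{def:levy}
a) A map $\sS\colon\BUC(G)\to\BUC(G)$ is a (sublinear) \emph{Markovian convolution} if it commutes with translations and $f\mapsto(\sS f)(0)$ is a sublinear expectation which is continuous from below. A family $(\sS(t))_{t\ge0}$ of such maps is a \emph{Markovian convolution semigroup} if $\sS(0)$ is the identity, $\sS(s+t)=\sS(s)\sS(t)$ for $s,t\ge0$, and $\|\sS(t)f-f\|_\infty\to0$ as $t\searrow0$ for each $f\in\BUC(G)$.

b) An \emph{$\cE$-L\'evy process} on a sublinear expectation space is a family $(X_t)_{t\ge0}$ of maps $\Om\to G$ such that, for all $s,t\ge0$,
\begin{enumerate}[(i)]
 \item $X_t$ is measurable,
 \item $\cE(f(X_0))=f(0)$ for $f\in C_b(G)$,
 \item $\cE(f(X_{s+t}-X_s))=\cE(f(X_t))$ for $f\in C_b(G)$,
 \item if $\xi=(X_{t_1},\dots,X_{t_n})$ with $0\le t_1<\dots<t_n\le s$ and $f\in C_b(G^n\times G)$, then
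 \[
  \cE\big(f(\xi,X_{s+t}-X_s)\big)=\cE\Big(\cE\big(f(y,X_{s+t}-X_s)\big)\big|_{y=\xi}\Big),
 \]
 \item $\cE(f(X_h))\to f(0)$ as $h\searrow0$ for $f\in C_b(G)$.
\end{enumerate}
\end{definition}

Fix a nonempty index set $\La$. The two hypotheses are the following.
\begin{enumerate}
 \item[(A1)] Each $A_\la\colon D(A_\la)\subset\BUC(G)\to\BUC(G)$, $\la\in\La$, generates a Markovian convolution semigroup $(S_\la(t))_{t\ge0}$ of linear operators.
 \item[(A2)] The space $D$ of all $f\in\bigcap_{\la\in\La}D(A_\la)$ for which $\{A_\la f:\la\in\La\}$ is bounded and uniformly equicontinuous is dense in $\BUC(G)$.
\end{enumerate}
The construction of the process requires only the first of them. It is carried out in Section \ref{sec:process}.

\begin{theorem}\label{thm:process}
Assume {\rm(A1)}. There are a sublinear expectation space of the form \eqref{eq:sup} and a process $(X_t)_{t\ge0}$ on it with the properties {\rm(i)--(iv)} such that
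\begin{equation}\label{eq:S}
 \big(\sS(t)f\big)(x):=\cE(f(x+X_t)),\qquad f\in\BUC(G),\ x\in G,
\end{equation}
defines Markovian convolutions with the following properties.
\begin{enumerate}[a)]
 \item $\sS(s+t)=\sS(s)\sS(t)$ and $S_\la(t)f\le\sS(t)f$ for all $s,t\ge0$, $\la\in\La$ and $f\in\BUC(G)$.
 \item We have $\sS(t)v(0)\le v(t)$ for all $t\ge0$ whenever $v\colon[0,\infty)\to\BUC(G)$ satisfies
 \begin{equation}\label{eq:excessive}
  S_\la(h)v(t)\le v(t+h)\qquad\text{for all }t,h\ge0\text{ and }\la\in\La.
 \end{equation}
\end{enumerate}
\end{theorem}

For $f\in D$ put $\cA f:=\sup_{\la\in\La}A_\la f$. This function lies in $\BUC(G)$ by the definition of $D$. For a map $u$ with values in $\BUC(G)$ we write $u(t,x)$ for $(u(t))(x)$.

\begin{definition}
A continuous map $u\colon[0,\infty)\to\BUC(G)$ with $u(0)=f$ is a \emph{$D$-viscosity solution} of \eqref{eq:PDE} if the following holds for all $t>0$, $x\in G$ and all differentiable $\psi\colon(0,\infty)\to\BUC(G)$ with values in $D$ and $\psi(t,x)=u(t,x)$:
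\begin{align*}
 \partial_t\psi(t,x)&\le\big(\cA\psi(t)\big)(x)\quad\text{if }\psi(s)\ge u(s)\text{ for all }s>0,\\
 \partial_t\psi(t,x)&\ge\big(\cA\psi(t)\big)(x)\quad\text{if }\psi(s)\le u(s)\text{ for all }s>0.
\end{align*}
\end{definition}

We can now state the theorem of Denk, Kupper and Nendel. Section \ref{sec:pde} shows that the process of Theorem \ref{thm:process} has all the required properties.

\begin{theorem}[{\cite[Theorem 2.5]{DKN}}]\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}. There are a sublinear expectation space $(\Om,\cF,\cE)$, with $\cE$ of the form \eqref{eq:sup} for a set $\cP$ of probability measures, and an $\cE$-L\'evy process $(X_t)_{t\ge0}$ such that $u(t,x):=\cE(f(x+X_t))$ is a $D$-viscosity solution of \eqref{eq:PDE} for every $f\in\BUC(G)$.
\end{theorem}

Two further facts, which come out of the proof in \cite{DKN} without being part of the theorem, are recovered at the end of Section \ref{sec:pde}.

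\begin{proposition}\label{prop:envelope}
Under {\rm(A1)} and {\rm(A2)}, the family \eqref{eq:S} is the smallest semigroup of maps on $\BUC(G)$ which dominates every $(S_\la(t))_{t\ge0}$. Moreover, $h^{-1}(\sS(h)f-f)\to\cA f$ uniformly as $h\searrow0$ for every $f\in D$.
\end{proposition}

\begin{remark}
The minimality in Proposition \ref{prop:envelope} characterizes the Nisio semigroup, see \cite[Section 2]{NR}. Our solution $u$ is therefore the one constructed in \cite{DKN}, even when \eqref{eq:PDE} is not known to have a unique solution.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}[L\'evy triplets]
Let $G=\R^d$, and let $\La$ be a set of L\'evy triplets $(b,\Sigma,\mu)$ on which
\[
 |b|+|\Sigma|+\int_{\R^d}1\wedge|y|^2\dd\mu(y)
\]
is bounded. By Taylor's formula, $D$ contains all functions whose derivatives of order at most two are bounded and uniformly continuous. Hence (A1) and (A2) hold, see \cite[Example 3.2]{DKN}. The L\'evy measures need not be tight. Examples on Hilbert spaces and tori can be found in \cite[Section 3]{DKN}.
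\end{example}

The second example explains why we allow the laws in $\cP$ to depend on the whole past.

\begin{example}[Poisson processes and feedback controls]\label{ex:feedback}
Let $G=\Z$, $\La=\{1,2\}$ and $A_\la f=\la(f(\,\cdot\,+1)-f)$. Consider the counting processes whose rate is reset at finitely many deterministic times, starting at $0$, as a function of the position at that time. These are the processes used in the proof of \cite[Proposition 5.12]{DKN}. We claim that the supremum $\cE'$ of their expectations violates (iv).

For $i=1,\dots,4$ let $B_i:=\{X_{i-1}=0,\ X_i=X_4=1\}$, and put $I:=1_{\{X_5=X_4\}}$ and
\[
 Y:=1_{B_1\cup B_3}\,(I-e^{-1})+1_{B_2\cup B_4}\,(e^{-2}-I).
\]
The $B_i$ are almost surely disjoint, $\cE'(I)=e^{-1}$ and $\cE'(-I)=-e^{-2}$, so (iv) would give $\cE'(Y)=0$. Let $\bP$ be the law of one of the processes. Since the rate lies in $[1,2]$, we have $\bP(B_i)\ge e^{-8}$ and $p_i:=\E_\bP(I\mid B_i)\in[e^{-2},e^{-1}]$. If $\tau$ is the last reset time in $[0,4]$, the conditional law of $I$ given the path up to time $4$ depends only on $(X_\tau,X_4)$. This pair equals $(0,1)$ on $B_3\cup B_4$ if $\tau\le2$, and $(1,1)$ on $B_1\cup B_2$ if $\tau\ge2$. So $p_3=p_4$ or $p_1=p_2$, and $\E_\bP(Y)\le-e^{-8}(e^{-1}-e^{-2})$ in both cases. Hence $\cE'(Y)<0$.

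This affects only the choice of laws in that proof, and neither the semigroup of \cite{DKN} nor the statement of the theorem.
\end{example}

\section{Proof of Theorem \ref{thm:process}}\label{sec:process}

Let $\Om$ be the set of all maps $\om\colon[0,\infty)\to G$ with $\om(0)=0$, let $X_t(\om):=\om(t)$, and let $\cF:=\sigma(X_t:t\ge0)$. Abbreviate $\cL^\infty:=\cL^\infty(\Om,\cF)$.

By the Daniell--Stone theorem \cite[Theorem 4.5.2]{Du}, a positive normalized linear functional on $\BUC(G)$ which is continuous from below is the integral with respect to a unique Borel probability measure. So (A1) gives probability measures $\mu^\la_t$ with $(S_\la(t)f)(x)=\int f(x+y)\dd\mu^\la_t(y)$, and by uniqueness $\mu_0^\la=\delta_0$ and $\mu^\la_s*\mu^\la_t=\mu^\la_{s+t}$. By Kolmogorov's theorem \cite[Theorem 12.1.2]{Du}, consistent finite-dimensional distributions on a Polish space extend to the product $\sigma$-algebra. Hence there is a probability measure $\bP^\la$ on $(\Om,\cF)$ under which $X$ has independent increments and $X_{s+t}-X_s$ has law $\mu_t^\la$. We denote its expectation by $\E^\la$.

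For $s\ge0$, the concatenation
\[
 (\om\oplus_s\om')(t):=\om(t\wedge s)+\om'\big((t-s)^+\big)
\]
is a measurable map $\Om\times\Om\to\Om$. For a function $Y$ on $\Om$ put $Y^{s,\om}:=Y(\om\oplus_s\cdot\,)$. Every functional $F\colon\cL^\infty\to\R$ has the conditional versions
\[
 (F_sY)(\om):=F(Y^{s,\om}),\qquad Y\in\cL^\infty.
\]
The function $F_sY$ depends only on the path up to time $s$, and $F_0Y=F(Y)$. Since $(\om\oplus_s\om')\oplus_{s+t}\om''=\om\oplus_s(\om'\oplus_t\om'')$, we have
\begin{equation}\label{eq:shift}
 (F_{s+t}Y)^{s,\om}=F_t(Y^{s,\om}).
\end{equation}
The map $\oplus_s$ sends $\bP^\la\otimes\bP^\la$ to $\bP^\la$, as one sees from the increments along finite sets of times containing $s$. By Fubini's theorem, $\E^\la_sY$ is measurable and $\E^\la(\E^\la_sY)=\E^\la(Y)$. Together with \eqref{eq:shift}, this gives
\begin{equation}\label{eq:linear}
 \E^\la_r\E^\la_sY=\E^\la_rY,\qquad 0\le r\le s.
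\end{equation}

\begin{definition}
A \emph{$\La$-supermartingale} is a family $(M_t)_{0\le t\le T}$ in $\cL^\infty$, with any horizon $T\in[0,\infty)$, such that $M_t$ depends only on the path up to time $t$ and
\[
 \E^\la_rM_t\le M_r\quad\text{on }\Om\qquad\text{for all }0\le r\le t\le T\text{ and }\la\in\La.
\]
In particular, $M_0$ is a constant. Let $\cP$ be the set of all probability measures $\bP$ on $(\Om,\cF)$ with $\E_\bP(M_T)\le M_0$ for every $\La$-supermartingale, and define $\cE$ by \eqref{eq:sup}.
\end{definition}

Taking $r=0$ shows that $\bP^\la\in\cP$. Thus $\cP$ is nonempty, and
\begin{equation}\label{eq:basic}
 \E^\la_sY\le\cE_sY\qquad\text{and}\qquad\cE(M_T)\le M_0
\end{equation}
for all $Y\in\cL^\infty$ and all $\La$-supermartingales $M$.

Let $\cC$ be the set of all functions $\varphi(X_{t_1},\dots,X_{t_n})$, where $n\in\N$, the times $t_i\ge0$ need not be distinct, and $\varphi\colon G^n\to\R$ is bounded and lower semicontinuous.

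\begin{lemma}\label{lem:paste}
Let $Y\in\cC$ and $0\le r\le s$. Then $\cE_sY\in\cC$ and $\cE_r\cE_sY\le\cE_rY$.
\end{lemma}

\begin{proof}
Let $Y=\varphi(X_{t_1},\dots,X_{t_n})$. With $\xi:=(X_{t_i\wedge s})_{i\le n}$ and $\eta:=(X_{(t_i-s)^+})_{i\le n}$ we have $Y^{s,\om}=\varphi(\xi(\om)+\eta)$, so $\cC$ is invariant under $Y\mapsto Y^{s,\om}$. By Fatou's lemma, the functions $\varphi_\bQ(z):=\E_\bQ(\varphi(z+\eta))$ are lower semicontinuous on $G^n$. So is $\Phi:=\sup_{\bQ\in\cP}\varphi_\bQ$, and hence $\cE_sY=\Phi(\xi)\in\cC$. It suffices to prove the inequality for $r=0$: by \eqref{eq:shift}, the general case follows on replacing $Y$ by $Y^{r,\om}$ and $s$ by $s-r$.

For each rational $q$, the set $\{\Phi>q\}$ is the union of the open sets $\{\varphi_\bQ>q\}$, and thus of countably many of them, because $G^n$ has a countable base. Therefore $\Phi=\sup_k\varphi_{\bQ_k}$ for some sequence $(\bQ_k)$ in $\cP$. Fix $\ep>0$, and let $k(\om)$ be the first $k$ with $\varphi_{\bQ_k}(\xi(\om))>\Phi(\xi(\om))-\ep$. This index is measurable in $\om$. Given $\bP\in\cP$, we may thus define a probability measure $\bar\bP$ by
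\[
 \E_{\bar\bP}(Z):=\int_\Om\E_{\bQ_{k(\om)}}(Z^{s,\om})\dd\bP(\om),\qquad Z\in\cL^\infty,
\]
and it satisfies $\E_\bP(\cE_sY)\le\E_{\bar\bP}(Y)+\ep$.

We check that $\bar\bP\in\cP$. Let $(M_t)_{0\le t\le T}$ be a $\La$-supermartingale. If $T\le s$, then $M_T^{s,\om}$ is the constant $M_T(\om)$. If $T>s$, then by \eqref{eq:shift} the family $(M^{s,\om}_{s+t})_{0\le t\le T-s}$ is a $\La$-supermartingale with initial value $M_s(\om)$. In both cases $\E_\bQ(M_T^{s,\om})\le M_{s\wedge T}(\om)$ for every $\bQ\in\cP$, whence
\[
 \E_{\bar\bP}(M_T)\le\E_\bP(M_{s\wedge T})\le M_0 .
\]
Consequently $\E_\bP(\cE_sY)\le\cE(Y)+\ep$ for all $\bP\in\cP$ and $\ep>0$.
\end{proof}

The inequality of Lemma \ref{lem:paste} implies the reverse one.

\begin{proposition}[Tower property]\label{prop:tower}
For $Y\in\cC$ and $s\ge0$ we have $\cE(Y)=\cE(\cE_sY)$.
\end{proposition}

\begin{proof}
Choose $T\ge s$ such that $Y$ depends only on the path up to time $T$, and put
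\[
 M_t:=\cE_t\cE_sY\quad\text{for }0\le t\le s,\qquad M_t:=\cE_tY\quad\text{for }s\le t\le T.
\]
Both formulas give $M_s=\cE_sY$. If $r\le t$ lie in the same one of the two intervals, then $\E^\la_rM_t\le\cE_rM_t\le M_r$ by \eqref{eq:basic} and Lemma \ref{lem:paste}, applied to $\cE_sY$ or to $Y$. If $r<s<t$, then \eqref{eq:linear} gives $\E^\la_rM_t=\E^\la_r\E^\la_sM_t\le\E^\la_rM_s\le M_r$. So $M$ is a $\La$-supermartingale, and by \eqref{eq:basic} and Lemma \ref{lem:paste},
\[
 \cE(Y)=\cE(M_T)\le M_0=\cE(\cE_sY)\le\cE(Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:process}]
Properties (i) and (ii) hold by the choice of $(\Om,\cF)$. For $\xi$ and $f$ as in (iv), the function $Y:=f(\xi,X_{s+t}-X_s)$ lies in $\cC$, and $Y^{s,\om}=f(\xi(\om),X_t)$. The tower property reads
\[
 \cE\big(f(\xi,X_{s+t}-X_s)\big)=\cE\Big(\cE\big(f(y,X_t)\big)\big|_{y=\xi}\Big).
\]
When $f$ does not depend on $y$, this is (iii). Using (iii) in the inner expectation, we obtain (iv).

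Every bound and every modulus of continuity of $f\in\BUC(G)$ is also one of $\sS(t)f$, so $\sS(t)$ maps $\BUC(G)$ into itself. It commutes with translations and inherits the other properties of a Markovian convolution from $\cE$. For $Y:=f(x+X_{s+t})$ we have $\cE_sY=(\sS(t)f)(x+X_s)$, so the tower property is the semigroup law. Since $\bP^\la\in\cP$, part a) follows.

Finally, let $v$ satisfy \eqref{eq:excessive}, fix $T\ge0$ and $x\in G$, and put $M_t:=v(T-t,x+X_t)$. For $r\le t\le T$,
\[
 \E^\la_rM_t=\big(S_\la(t-r)v(T-t)\big)(x+X_r)\le M_r .
\]
Hence $(\sS(T)v(0))(x)=\cE(M_T)\le M_0=v(T,x)$ by \eqref{eq:basic}, which is b).
\end{proof}

\section{A quadratic supersolution and the proof of Theorem \ref{thm:main}}\label{sec:pde}

From now on we assume (A1) and (A2), and $\cE$, $X$ and $\sS$ are as in Theorem \ref{thm:process}. By \eqref{eq:sup} and \eqref{eq:S}, each $\sS(t)$ is a contraction, that is, $\|\sS(t)f-\sS(t)g\|_\infty\le\|f-g\|_\infty$. For $f\in D$ put $L_f:=\sup_{\la\in\La}\|A_\la f\|_\infty$.

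\begin{lemma}\label{lem:generator}
\begin{enumerate}[a)]
 \item If $f,g\in D$ and $\cA f\le g$, then
 \begin{equation}\label{eq:barrier}
  \sS(t)f\le f+tg+\tfrac12L_g\,t^2\qquad\text{for all }t\ge0.
 \end{equation}
 \item For $f\in\BUC(G)$, the map $[0,\infty)\to\BUC(G)$, $t\mapsto\sS(t)f$, is continuous.
 \item For $f\in D$, we have $h^{-1}(\sS(h)f-f)\to\cA f$ pointwise as $h\searrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $v(t)$ be the right-hand side of \eqref{eq:barrier}. As $A_\la$ vanishes on constants,
\[
 A_\la v(t)=A_\la f+tA_\la g\le g+L_g\,t=v'(t).
\]
On $[0,h]$, the map $r\mapsto S_\la(r)v(t+h-r)$ therefore has the derivative
\[
 S_\la(r)\big(A_\la v(t+h-r)-v'(t+h-r)\big)\le0.
\]
Comparing its values at $r=0$ and $r=h$ gives \eqref{eq:excessive}, and Theorem \ref{thm:process} b) applies.

b) Let first $f\in D$. Part a), applied to $\pm f$ and the constant $g=L_f$, gives
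\[
 f-L_f\,h\le-\sS(h)(-f)\le\sS(h)f\le f+L_f\,h .
\]
Since $D$ is dense and the $\sS(h)$ are contractions, $\|\sS(h)f-f\|_\infty\to0$ as $h\searrow0$ for all $f\in\BUC(G)$. The claim follows from $\|\sS(t+h)f-\sS(t)f\|_\infty\le\|\sS(h)f-f\|_\infty$.

c) Let $\ep>0$. By (A2) there is $g\in D$ within distance $\ep$ of $\cA f+\ep$, so that $\cA f\le g\le\cA f+2\ep$. For all $\la\in\La$ and $h>0$, Theorem \ref{thm:process} a) and \eqref{eq:barrier} give
\begin{equation}\label{eq:squeeze}
 \frac{S_\la(h)f-f}{h}\le\frac{\sS(h)f-f}{h}\le\cA f+2\ep+\tfrac12L_g\,h .
\end{equation}
The left-hand side tends to $A_\la f$ as $h\searrow0$. Since $\la$ and $\ep$ are arbitrary, c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only (v) and the viscosity property remain to be shown. Put $\rho:=d(\,\cdot\,,0)\wedge1\in\BUC(G)$. Given $f\in C_b(G)$ and $\ep>0$, there is $C\ge0$ with $|f-f(0)|\le\ep+C\rho$. Then
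\[
 |\cE(f(X_h))-f(0)|\le\ep+C\big(\sS(h)\rho\big)(0),
\]
and $(\sS(h)\rho)(0)\to\rho(0)=0$ as $h\searrow0$ by Lemma \ref{lem:generator} b). This proves (v).

Now let $f\in\BUC(G)$. The map $u(t)=\sS(t)f$ is continuous, and $u(0)=f$. The rest is the usual argument (cf.\ \cite[Proposition 5.11]{DKN}), arranged so that it gives both inequalities at once. Let $t>0$, $x\in G$, and let $\psi$ be differentiable with values in $D$ and $\psi(t,x)=u(t,x)$. For $0<h<t$ put $g_h:=h^{-1}(\psi(t-h)-\psi(t))$. By sublinearity,
\[
 -\sS(h)(-g_h)\le\frac{\sS(h)\psi(t-h)-\sS(h)\psi(t)}{h}\le\sS(h)g_h .
\]
As $h\searrow0$, the functions $g_h$ converge uniformly to $-\psi'(t)$. So do both bounds, by the contraction property and Lemma \ref{lem:generator} b). With Lemma \ref{lem:generator} c) for $\psi(t)$, we get
\[
 \lim_{h\searrow0}\frac{\big(\sS(h)\psi(t-h)\big)(x)-\psi(t,x)}{h}=\big(\cA\psi(t)\big)(x)-\partial_t\psi(t,x).
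\]
Here $\psi(t,x)=u(t,x)=(\sS(h)u(t-h))(x)$. Since $\sS(h)$ is monotone, the numerator is nonnegative if $\psi\ge u$ and nonpositive if $\psi\le u$. These are the two required inequalities.
\end{proof}

It remains to prove the two supplementary statements.

\begin{proof}[Proof of Proposition \ref{prop:envelope}]
If $(T(t))_{t\ge0}$ is a semigroup which dominates every $(S_\la(t))_{t\ge0}$, then $v(t):=T(t)f$ satisfies \eqref{eq:excessive}, so $\sS(t)f\le T(t)f$ by Theorem \ref{thm:process} b).

Let $f\in D$ and $\ep>0$. The upper bound in \eqref{eq:squeeze} is already uniform. By the definition of $D$, there is $C\ge0$ with $|(A_\la f)(x+y)-(A_\la f)(x)|\le\ep+C\rho(y)$ for all $\la\in\La$ and $x,y\in G$. Hence
\[
 \frac{\sS(h)f-f}{h}\ge\frac1h\int_0^hS_\la(r)A_\la f\dd r\ge A_\la f-\ep-C\sup_{0\le r\le h}\big(\sS(r)\rho\big)(0).
\]
Taking the supremum over $\la$ gives a uniform lower bound, and the last term tends to $0$ with $h$.
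\end{proof}

\end{document}
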